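\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\probPack}{\textsc{Disk Repacking}}
\newcommand{\probCPack}{\textsc{Disk Appending}}

\begin{document}

\title{Repacking Equal Disks: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ disjoint unit disks in a rectangle, the repacking problem asks
whether $k$ more disks fit once at most $h$ of the given ones are moved.
Fomin, Golovach, Inamdar, Saurabh, and Zehavi proved that the problem is
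solvable in time $(h+k)^{\Oh(h+k)}\cdot |I|^{\Oh(1)}$, where $|I|$ is the
input size, and that its special case $h=0$ is NP-hard.

We give a short proof of their algorithmic theorem. By the pigeonhole
principle, one of $4h+2k+1$ shifted grids cuts none of the disks that a
solution removes or inserts, and the cells of this grid can be handled
independently by brute force. We also give a short proof of their hardness
theorem, using the square lattice packing and a single gadget with explicit
rational coordinates.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many equal disks fit into a rectangle is a classical question of discrete
geometry; see~\cite{CastilloKP08} for applications. Fomin, Golovach, Inamdar,
Saurabh, and Zehavi~\cite{FominGISZ} studied a version in which the rectangle
is already partly filled and only a few disks may be disturbed. Here, as in
their paper, disks are open and have radius one, and a \emph{packing} is a
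family of pairwise disjoint disks.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\probPack\\[3pt]
\begin{tabular}{@{}lp{0.85\linewidth}@{}}
\emph{Input:} & A rectangle $R$, a packing $\cP$ of $n$ disks in $R$, and
nonnegative integers $h$ and $k$.\\
\emph{Task:} & Determine whether one can move at most $h$ disks of $\cP$ and
insert $k$ further disks so that the resulting $n+k$ disks form a packing
in~$R$.
\end{tabular}
\end{minipage}}
\end{center}

A moved disk may be put anywhere in $R$. The case $h=0$ is called \probCPack.

\subparagraph{Related Work.}
The following two theorems are proved in~\cite{FominGISZ}. The second is the
main algorithmic result of that paper. It is stated for the real RAM, and
$|I|$ is the size of the input.

\begin{theorem}\label{thm:hard}
\probCPack\ is NP-hard even if $R=[0,a]\times[0,b]$ has integer sides and all
disks of $\cP$ have rational centers. This stays true if the inserted disks
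are required to have rational centers as well.
\end{theorem}

\begin{theorem}\label{thm:fpt}
\probPack\ can be solved in time $(h+k)^{\Oh(h+k)}\cdot|I|^{\Oh(1)}$, and so
it is fixed-parameter tractable with parameter $h+k$.
\end{theorem}

We know of no proofs other than those of~\cite{FominGISZ} and its conference
version; our comparisons refer to the arXiv text of November 2022. There,
Theorem~\ref{thm:hard} is proved by assembling six kinds of tiles with
algebraic coordinates, which are afterwards rounded. The proof of
Theorem~\ref{thm:fpt} takes eight lemmas. It covers the empty space greedily,
colors $\cP$ using a universal set, and obtains from each coloring a family of
regions called containers. It then shows that containers have small
descriptions, computes these descriptions and the capacities of the
containers, and solves a knapsack problem.

The shifting technique goes back to Baker~\cite{Baker94} and to Hochbaum and
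Maass~\cite{HochbaumM85}. It is well known to give exact algorithms for
finding small structures in planar graphs; see Eppstein~\cite{Eppstein99}
and~\cite[Chapter~7]{CyganFKLMPPS15}. In~\cite{FominGISZ}, shifting is applied
on top of Theorem~\ref{thm:fpt} to obtain an approximation scheme, which we do
not revisit.

\subparagraph{Our Results.}
We reprove both theorems at full strength. The two proofs can be read
independently.

Our main observation is that shifting proves Theorem~\ref{thm:fpt} itself
(Section~\ref{sec:fpt}). We keep two ingredients of~\cite{FominGISZ}:
polynomial inequalities for the local problems (see also~\cite{FominGISZ23}),
and a knapsack-type dynamic program to combine them. But our local problems
live in the cells of a grid that does not depend on $\cP$. Hole covers,
colorings, universal sets, containers and their descriptions are all replaced
by one use of the pigeonhole principle.

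For Theorem~\ref{thm:hard} (Section~\ref{sec:hard}), we follow~\cite{FominGISZ}
in encoding an even subdivision of a cubic planar graph along a grid drawing,
a scheme used earlier for unit disk graphs by Clark, Colbourn, and
Johnson~\cite{ClarkCJ90}. The encoding is different. Vertices, bends and
unused space need no gadgets, and nothing is rounded. The count behind it is a
Euclidean relative of a fact recorded by Grigoriev, Hartmann, Lendl, and
Woeginger~\cite{GrigorievHLW}: a tree with $\ell$ unit edges has room for
exactly $\ell+1$ points at mutual distance at least one.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Disks and rectangles.}
We write $|pq|$ for the Euclidean distance between points $p$ and $q$. Two
disks are disjoint exactly when their centers are at distance at least two.
The input rectangle is $R=[0,a]\times[0,b]$.

\subparagraph{Graphs.}
Let $\alpha(G)$ be the maximum size of an independent set of a graph $G$.
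Section~\ref{sec:hard} uses two standard results.

\begin{proposition}[\cite{GareyJ79,Mohar01}]\label{prop:is}
Given a cubic planar graph $G$ and an integer $\kappa$, it is NP-hard to
decide whether $\alpha(G)\geq\kappa$.
\end{proposition}

\begin{proposition}[\cite{LiuMS98}]\label{prop:draw}
Given a planar graph of maximum degree at most four, one can compute in
polynomial time a crossing-free drawing of it in an integer grid of polynomial
size, with vertices at grid points and edges along grid lines.
\end{proposition}

\subparagraph{Systems of Polynomial Inequalities.}
The only outside result needed in Section~\ref{sec:fpt} is the following one,
on which~\cite{FominGISZ} also relies.

\begin{proposition}[{\cite[Theorem~13.13]{BasuPR06}}]\label{prop:poly}
Whether a system of $s$ polynomial inequalities of degree at most $d$ in
$\ell$ real variables has a solution can be decided with
$s^{\ell+1}d^{\Oh(\ell)}$ arithmetic operations and comparisons in the ring
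generated by the coefficients.
\end{proposition}

\section{Hardness of \probCPack}\label{sec:hard}

In this section, we prove Theorem~\ref{thm:hard}. We represent disks by their
centers and choose the unit of length so that a disk has diameter $13$. A set
of points is \emph{separated} if all its pairwise distances are at least $13$.
We construct a separated set $P$ of integer points in a square
$B=[0,1300N]^2$, and call a point of $B$ \emph{free} if its distance to every
point of $P$ is at least $13$. Appending $k$ disks then means finding a
separated set of $k$ free points.

\subparagraph{Proof of Theorem~\ref{thm:hard}: Overview.}
We dig corridors in the square lattice packing along a drawing of a graph.
Narrow gates cut the corridors into trees. A tree of length $13\ell$ always
has room for $\ell$ disks. It holds one more only if all its disks are in
prescribed positions, and these positions clash across a gate. So the trees
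with an extra disk form an independent set.

\subparagraph{Proof of Theorem~\ref{thm:hard}: Constructing corridors and gates.}
Let $G$ be a cubic planar graph. By Proposition~\ref{prop:draw}, draw $G$ in
$[1,N-1]^2$ for a polynomially bounded integer $N$, and scale the drawing by
$1300$. The result $\Gamma$ is a union of \emph{segments} of length $1300$
that join neighboring points of $(1300\Z)^2$. The points of $B\cap(13\Z)^2$
are \emph{lattice points}. Initially, $P$ consists of all lattice points that
are not on $\Gamma$.

\begin{definition}[Gadget]
Take coordinates with the origin at a lattice point of a segment and the
$x$-axis along that segment. The \emph{window} of the gadget is
$[-13,299]\times[-26,26]$. To insert the gadget, delete from $P$ the points in
the interior of the window and add the \emph{posts}
\[
(23j+5,\pm12),\qquad j=0,\dots,12.
\]
For the same $j$, the thirteen intervals $23j<x<23j+10$ of the $x$-axis are
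the \emph{gates}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.07]
\foreach \s in {1,-1}{
  \foreach \x in {-39,-26,-13,0,13,26,39,52,65}
    {\draw[fill=black!8] (\x,26*\s) circle (6.5);}
  \foreach \x in {-39,-26,-13}
    {\draw[fill=black!8] (\x,13*\s) circle (6.5);}
  \foreach \x in {5,28,51}
    {\draw[fill=black!35] (\x,12*\s) circle (6.5);}
}
\draw[very thick] (-45,0)--(0,0) (10,0)--(23,0) (33,0)--(46,0) (56,0)--(69,0);
\draw[thick,dotted] (0,0)--(10,0) (23,0)--(33,0) (46,0)--(56,0);
\foreach \x in {-39,-26,-13,0,10,23,33,46,56,69}{\fill (\x,0) circle (0.9);}
\foreach \x in {-13,0,10,23,33,46,56}
  {\node[below,font=\tiny] at (\x,0) {$\x$};}
\end{tikzpicture}
\caption{The left end of a gadget. The disks centered at posts are dark, gates
are dotted, links are solid, and nodes are marked by bullets.}\label{fig:gadget}
\end{figure}

See Figure~\ref{fig:gadget}. Orient each segment arbitrarily, and insert a
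gadget in that direction with its origin at distance $130$ from the start of
the segment. If an edge of $G$ consists of an even number of segments, give
one of them a second gadget, with its origin at distance $650$ from the start.
Along a segment, the windows occupy the intervals $[117,429]$ and $[637,949]$.
Hence all windows are pairwise disjoint, lie in $B$, and meet $\Gamma$ only in
their own $x$-axes. This completes the construction of $P$.

The gates of a gadget span the interval from $0$ to $286=22\cdot13$, and
consecutive gates are $13$ apart. So $\Gamma$ without the gates splits into
straight pieces of length $13$. We call these pieces \emph{links} and their
ends \emph{nodes}. The \emph{pocket} of a link is the set of points at
distance less than $6.5$ from its midpoint.

Every segment contains a gate, so the nodes and links form a forest in which
each tree consists of straight arms leaving a \emph{root}. The root is the end
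of a segment if the tree contains one. Otherwise the tree is a straight path,
and we root it at either end.

\begin{lemma}\label{lem:free}
The set $P$ is separated, and every point of a link is free. Conversely, every
free point is a node or lies in a pocket.
\end{lemma}

\begin{proof}
A post is at distance at least $23$ from the other posts of its window, and at
least $14$ from everything outside the interior of that window. Thus $P$ is
separated. A point of a link is at distance at least $13$ from all lattice
points off $\Gamma$. If it lies in a window, its distance to the posts of that
window is at least $\sqrt{5^2+12^2}=13$. So it is free.

For the converse, let $p$ be a free point.

\emph{Case 1: $p$ lies in no window.} Take a $13\times13$ lattice square in
$B$ containing $p$. Windows are unions of lattice squares, so no corner of
this square is interior to a window. Hence each corner is in $P$ or is a node.
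Some corner has neither coordinate divisible by $1300$ and therefore is in
$P$. So $p$ is not the center $z$ of the square.

Choose a side $uv$ such that $p$ is in the triangle $uvz$. If $p\in\{u,v\}$,
then $p$ is a node. Otherwise $p$ is strictly inside the circle through $u$,
$v$ and $z$, whose diameter is $uv$. Then $|pu|,|pv|<13$, so $u$ and $v$ are
not in $P$ and both lie on $\Gamma$. For one of them, the coordinate in the
direction of $uv$ is not divisible by $1300$, and the segment through it
contains $uv$. Thus $uv$ is a link, and $p$ is in its pocket.

\emph{Case 2: $p=(x,y)$ lies in a window.} We use the coordinates of the
gadget and assume $y\geq0$ by symmetry. The lattice points on the top side of
the window belong to $P$ and $6.5^2+11^2<13^2$, so $y<15$.

Put $q_j=(23j+5,12)$. We claim that $|pq_j|\geq13$ for $j=-1,\dots,13$. For
$0\le j\le12$, the point $q_j$ is a post. For $j=-1$, compare with
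$w=(-13,13)\in P$:
\[
|pq_{-1}|^2-|pw|^2=10(x+13)+2y\geq0.
\]
The case $j=13$ follows by the symmetry $x\mapsto286-x$.

The links in the window have midpoints $(23j-6.5,0)$ for $j=0,\dots,13$,
horizontally halfway between $q_{j-1}$ and $q_j$. Move the origin to the
midpoint nearest to $p$, and reflect if necessary. Now $p$ is in the rectangle
$[0,11.5]\times[0,15]$ and at distance at least $13$ from $q=(11.5,12)$. This
rectangle is the union of the triangle with vertices $(0,0)$, $(6.5,0)$,
$(0,6)$ and the convex pentagon with the following vertices.
\[
\begin{array}{c|ccccc}
\text{vertex}&(6.5,0)&(11.5,0)&(11.5,15)&(0,15)&(0,6)\\\hline
\text{squared distance to }q&169&144&9&141.25&168.25
\end{array}
\]
By convexity, all points of the pentagon except $(6.5,0)$ are at distance less
than $13$ from $q$. So $p$ is in the triangle, and hence it is the node
$(6.5,0)$ or lies in the pocket centered at the origin.
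\end{proof}

Let $L$ be the number of links. Let $H$ be the graph whose vertices are the
trees, two trees being adjacent if a gate joins them.

\begin{lemma}\label{lem:count}
The maximum size of a separated set of free points is $L+\alpha(H)$, and it is
attained by a set of integer points.
\end{lemma}

\begin{proof}
Let $Y$ be a separated set of free points. Call a node \emph{occupied} if it
is in $Y$. Using Lemma~\ref{lem:free}, assign each other point of $Y$ to a
link whose pocket contains it. A point in the pocket of a link is at distance
less than $13$ from both ends of the link and from all points of the pocket.
So a link receives at most one point, and if it does, its ends are unoccupied.

Consider a tree with $\ell$ links and $\ell+1$ nodes. If $r\geq1$ of its links
receive a point, then these links have at least $r+1$ ends, and the tree
accounts for at most $r+(\ell+1)-(r+1)=\ell$ points of $Y$. Hence it always
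accounts for at most $\ell+1$ points, with equality only if all its nodes are
occupied. The ends of a gate are only $10$ apart, so the trees attaining
equality are independent in $H$. Thus $|Y|\leq L+\alpha(H)$.

Now let $S$ be a maximum independent set of $H$. In each tree of $S$, choose
all nodes. In every other tree, choose on each link the point at distance $10$
from the end nearer to the root. These are $L+\alpha(H)$ integer points, and
they are free by Lemma~\ref{lem:free}. We check that they are separated.
\begin{itemize}
\item Along a straight stretch of $\Gamma$, consecutive chosen points of one
tree are $13$ or $20$ apart. Across a gate they are at least $10+3$ apart,
since one of the two trees is not in $S$, and its chosen points are at
distance at least $3$ from its nodes.
\item On perpendicular segments with a common end $v$, the chosen points other
than $v$ are at distance at least $10$ from $v$. Two of them, one on each
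segment, are at least $10\sqrt2>13$ apart.
\item Disjoint segments are at least $1300$ apart.\qedhere
\end{itemize}
\end{proof}

\subparagraph{Proof of Theorem~\ref{thm:hard}: The final step.}
Each edge of $G$ carries an odd number of gadgets, and thus an odd number of
gates. So $H$ arises from $G$ by repeatedly replacing an edge $uv$ with a path
$uu'v'v$. Each replacement raises $\alpha$ by exactly one~\cite{Poljak74}.
Indeed, an independent set of the old graph can be extended by $u'$ or $v'$.
An independent set of the new graph contains at most one of $u',v'$, and
neither if it contains both $u$ and $v$, so deleting at most one vertex gives
an independent set of the old graph. Therefore
$\alpha(H)=\alpha(G)+\frac12(|V(H)|-|V(G)|)$. Given $\kappa$, set
\[
k=L+\kappa+\tfrac12\bigl(|V(H)|-|V(G)|\bigr).
\]
By Lemma~\ref{lem:count}, a separated set of $k$ free points exists if and
only if $\alpha(G)\geq\kappa$, and in that case its points can be taken
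integer.

Finally, apply the map $(x,y)\mapsto(2x/13+1,\,2y/13+1)$. It turns distance
$13$ into distance $2$, integer points into rational points, and $B$ into the
set of centers of unit disks contained in $R=[0,200N+2]^2$. Let $\cP$ consist
of the disks centered at the image of $P$. The instance $(R,\cP,k)$ is
computed in polynomial time. It is a yes-instance exactly when
$\alpha(G)\geq\kappa$, whether or not the new centers have to be rational.
Theorem~\ref{thm:hard} follows by Proposition~\ref{prop:is}.\qed

\section{An FPT algorithm for \probPack}\label{sec:fpt}

In this section, we prove Theorem~\ref{thm:fpt}. Disks again have radius one.
Fix an instance $(\cP,R,h,k)$ and put $m=4h+2k+1$.

\subparagraph{Proof of Theorem~\ref{thm:fpt}: Overview.}
A solution removes at most $h$ disks and inserts at most $h+k$. One of $m$
grids of mesh $2m$ avoids all these disks. A cell of that grid meets only
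$\Oh(m^2)$ disks of $\cP$, so we can try all ways of removing disks from it.
It remains to add up the contributions of the cells.

\subparagraph{Proof of Theorem~\ref{thm:fpt}: Shifted grids.}
We need two definitions.

\begin{definition}[Exchanges]
An \emph{exchange} is a pair $(\cX,\cY)$, where $\cX\subseteq\cP$ and $\cY$ is
a packing in $R$ whose disks are disjoint from those of $\cP\setminus\cX$. Its
\emph{type} is $(|\cX|,|\cY|)$. For a rectangle $Q\subseteq R$, let $T(Q)$ be
the set of types $(i,j)$, with $i\leq h$ and $j\leq h+k$, of the exchanges in
which every disk of $\cX\cup\cY$ is contained in $Q$.
\end{definition}

Call the types $(i,i+k)$ with $0\leq i\leq h$ \emph{good}. By definition, we
have a yes-instance exactly when some exchange has a good type. Note that in
the definition of $T(Q)$, the disks of $\cP$ that cross the boundary of $Q$
stay in place as obstacles.

\begin{definition}[Cells]
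For $s\in\{0,\dots,m-1\}$, the \emph{$s$-grid} consists of the lines $x=2t$
and $y=2t$ for all integers $t\equiv s\pmod m$. It cuts $R$ into closed
rectangles with sides at most $2m$, called \emph{$s$-cells}. Let $T_s$ be the
set of all vectors obtained by choosing one element of $T(Q)$ for each
$s$-cell $Q$ and adding them up.
\end{definition}

\begin{lemma}\label{lem:shift}
Some exchange has a good type if and only if some $T_s$ contains a good type.
\end{lemma}

\begin{proof}
Both directions use that open disks contained in different $s$-cells are
disjoint.

Let $(\cX,\cY)$ be an exchange of a good type, so $|\cX\cup\cY|\leq2h+k$. An
open unit disk meets at most one line $x=2t$ and at most one line $y=2t$ with
$t\in\Z$. It therefore meets at most two of the $m$ grids. Since $2(2h+k)<m$,
some $s$-grid meets no disk of $\cX\cup\cY$, and each of these disks is
contained in an $s$-cell. Let $\cX_Q$ and $\cY_Q$ consist of the disks of
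$\cX$ and $\cY$ in the cell $Q$. The disks of $\cY_Q$ avoid those of
$\cP\setminus\cX$. They also avoid those of $\cX\setminus\cX_Q$, which lie in
other cells. So $(\cX_Q,\cY_Q)$ is an exchange whose type is in $T(Q)$, and
these types add up to the type of $(\cX,\cY)$.

Conversely, choose an exchange $(\cX_Q,\cY_Q)$ inside each $s$-cell $Q$, and
let $\cX=\bigcup_Q\cX_Q$ and $\cY=\bigcup_Q\cY_Q$. Both unions are disjoint,
$\cY$ is a packing, and the disks of $\cY_Q$ avoid those of
$\cP\setminus\cX\subseteq\cP\setminus\cX_Q$. So $(\cX,\cY)$ is an exchange,
and its type is the sum of the chosen types. Thus every element of $T_s$ is
the type of an exchange.
\end{proof}

\begin{lemma}\label{lem:cell}
For each cell $Q$, the set $T(Q)$ can be computed in time $m^{\Oh(m)}+\Oh(n)$.
\end{lemma}

\begin{proof}
Let $Q=[a_1,a_2]\times[b_1,b_2]$, and scan $\cP$ to find the set $\cP_Q$ of
disks that meet $Q$. They are disjoint and lie in a square of side $2m+4$, so
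$|\cP_Q|\leq(2m+4)^2/\pi$. Try all $m^{\Oh(m)}$ choices of a number
$j\leq h+k$ and a set $\cX\subseteq\cP_Q$ of at most $h$ disks contained in
$Q$. An exchange $(\cX,\cY)$ inside $Q$ with $|\cY|=j$ exists exactly when
there are centers $(x_1,y_1),\dots,(x_j,y_j)$ with
\begin{align*}
a_1+1\leq x_r\leq a_2-1,\quad b_1+1\leq y_r&\leq b_2-1
  &&\text{for all }r,\\
(x_r-x_{r'})^2+(y_r-y_{r'})^2&\geq4
  &&\text{for all }r<r',\\
(x_r-u)^2+(y_r-v)^2&\geq4
  &&\text{for all $r$ and all centers $(u,v)$ of }\cP_Q\setminus\cX.
\end{align*}
These are $\Oh(m^3)$ inequalities of degree at most two in $2j\leq m$
variables. By Proposition~\ref{prop:poly}, each test takes time $m^{\Oh(m)}$.
\end{proof}

\subparagraph{Proof of Theorem~\ref{thm:fpt}: Putting it all together.}
We may assume that $k\geq1$ and $a,b\geq2$, as the answer is immediate
otherwise. Then $R$ contains $\lfloor a/2\rfloor\lfloor b/2\rfloor\geq ab/16$
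squares of side two with even corner coordinates, and each disk of $\cP$ meets
at most four of them. If $ab\geq16(4n+k)$, then $k$ of these squares are empty
and can take a new disk each, so we answer yes. Otherwise each grid has at
most $\lceil a/2\rceil\lceil b/2\rceil\leq ab=\Oh(n+k)$ cells.

For each $s\in\{0,\dots,m-1\}$, start with $A=\{(0,0)\}$ and go through the
$s$-cells. For each cell $Q$, compute $T(Q)$ by Lemma~\ref{lem:cell} and
replace $A$ by
\[
\{\sigma+\tau:\ \sigma\in A,\ \tau\in T(Q)\}\ \cap\
\bigl([0,h]\times[0,h+k]\bigr).
\]
This update takes time $\Oh(m^4)$. Since types are nonnegative, at the end
$A=T_s\cap([0,h]\times[0,h+k])$. We answer yes if, for some $s$, the final set
$A$ contains a good type, and no otherwise. The answer is correct by
Lemma~\ref{lem:shift}, and the running time is
\[
m\cdot\Oh(n+k)\cdot\bigl(m^{\Oh(m)}+\Oh(n)\bigr)
=(h+k)^{\Oh(h+k)}\cdot\Oh\bigl((n+1)^2\bigr).
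\]
This proves Theorem~\ref{thm:fpt}.\qed

\section{Conclusion and open questions}\label{sec:conclusion}

The proofs give slightly more than the theorems state. The algorithm is
quadratic in $n$, and the hardness holds when $R$ is a square and all centers
have coordinates in $\frac1{13}\Z$.

The mesh of our grids grows with $h$, so the method does not address the
question from~\cite{FominGISZ} about the parameter $k$ alone. It would also be
interesting to know whether time $2^{\Oh(h+k)}\cdot|I|^{\Oh(1)}$ is possible.
Everything in our algorithm except Lemma~\ref{lem:cell} takes time polynomial
in $n+h+k$, so it would suffice to reach this bound for a single cell.

\end{document}
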